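\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\G}{\mathsf{G}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Dih}{Dih}

\title{The homology of the regular matroid complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the deletion complex of connected regular matroids is quasi-isomorphic to the even Kontsevich graph complex, apart from one class in rank one. The odd wheel conjecture of Bruce, Bucciarelli and Zacovic therefore fails for regular matroids. We show that it holds for graphic matroids.
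\end{abstract}

\maketitle

\section{Introduction}

The regular matroid complex $\R$ is the rational vector space generated by connected regular matroids $M$ of positive rank, each equipped with an ordering $o$ of its elements, up to isomorphism and up to reordering with sign. Its differential deletes elements,
\[
d(M,o)=\sum_e (M\backslash e,o_e).
\]
The precise conventions are in section \ref{sec:complexes}. We grade by the number of elements, and write $\R(g)$ for the direct summand of rank $g$. Matroid complexes were introduced by Alekseyevskaya, Borovik, Gelfand and White \cite{ABGW} as a generalization of Kontsevich's graph complexes. Those built from regular matroids also occur in the study of the top weight cohomology of $\mathcal A_g$ \cite{BBCMMW}.

Let $\G_0$ be the even Kontsevich graph complex, graded by the number of edges. Contracting an edge of a graph $\gamma$ deletes an element of its cographic matroid $M^*(\gamma)$. This gives a morphism of complexes
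\[
\tau\colon \G_0\to\R,\qquad \gamma\mapsto M^*(\gamma),
\]
which takes loop order to rank. It is a chain level form of the tropical Torelli map. The two sides look quite different: a generator of $\G_0$ of loop order $g$ has at most $3g-3$ edges, whereas a simple regular matroid of rank $g$ can have $\binom{g+1}{2}$ elements.

Bruce, Bucciarelli and Zacovic \cite{BBZ} computed $\R$ up to 15 elements. They conjectured that $H(\R)$ is spanned by the one-element matroid $U_{1,1}$ and the matroids of the odd wheels $\mW_3,\mW_5,\dots$. In another direction, the papers \cite{BCGP,BPP,PW} show that many graph homology classes with $g$ loops and $2g$ edges remain nonzero in the Steinberg homology of $\GL_g(\mathbb Z)$. The map used there depends only on the cographic matroid. So these papers implicitly contain a lower bound for $H_{2g}(\R(g))$, which at $g=8$ already exceeds the conjectured value. They do not bound $H(\R)$ from above.

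Our main result identifies $H(\R)$ in all ranks and degrees.

\begin{thm}\label{thm:main}
The map $\tau$ extends to a quasi-isomorphism
\[
\Q\, U_{1,1}\oplus \G_0\to \R .
\]
In other words, $H_k(\R(g))\cong H_k(\G_0^{g\text{-loop}})$ for all $g\geq 2$ and all $k$.
\end{thm}

Several consequences are given in section \ref{sec:applications}. For $g\geq2$ the homology of $\R(g)$ lies in degrees $2g,\dots,3g-3$, and the first class missed by the conjecture has rank 6 and degree 15. The conjecture becomes true if one allows only graphic matroids. We also treat disconnected regular matroids, and find the character of the symmetric group on the homology of the complex of not 3-connected graphs.

The method comes from Willwacher's theorem \cite{Wtri} that $\G_0$ is quasi-isomorphic to its triconnected quotient. He filters by the decomposition along 2-separations, so that the remaining differential only removes edges sitting at a separation, and then cancels these edges. We apply this idea also to the 3-separations in Seymour's decomposition of regular matroids. The difficulty is that 3-separations cross each other, and that inserting an element at one of them destroys others. Most of the work goes into selecting a 3-separation whose selection is not affected by such insertions.

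Theorem \ref{thm:main} does not extend from regular matroids to all configurations of integer vectors. The resulting sharbly complex (see \cite{AMP}) has homology in rank 5 and degree 15, corresponding to $H^0(\GL_5(\mathbb Z);\Q)$, while 5-loop graphs have at most 12 edges.

\section{Background}

\subsection{The regular matroid complex and its variants}\label{sec:complexes}
All complexes are over $\Q$, so taking coinvariants of a finite group commutes with homology. Our reference for matroids is \cite{Oxley}.

In $\R$ we identify isomorphic pairs $(M,o)$, and a permutation of $o$ acts by its sign. If $e$ is the $j$-th element, then $(M\backslash e,o_e)$ stands for $(-1)^{j-1}$ times $M\backslash e$ with the induced ordering. This term is zero if $M\backslash e$ is disconnected or has smaller rank. A matroid with two elements in parallel or in series vanishes in $\R$, because exchanging them is an odd automorphism. Hence $\R$ is the connected simple regular deletion complex of \cite{BBZ}.

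The complex $\G_0$ is defined in the same way from connected simple graphs with all valences $\geq3$ and ordered edges. The differential contracts edges, and non-simple graphs count as zero. We set $\tau(\gamma)=0$ if $\gamma$ is not biconnected.

A matroid is \emph{triconnected} if it is 3-connected and has at least four elements. Let $\R^{tri}$ and $\G_0^{tri}$ be the quotients of $\R$ and $\G_0$ by the generators that are not triconnected. We use the following result.

\begin{thm}[Willwacher \cite{Wtri}]\label{thm:W}
The projection $\G_0\to\G_0^{tri}$ is a quasi-isomorphism.
\end{thm}

Let $\R^{gr},\R^{co}\subset\R^{tri}$ be the subcomplexes spanned by the graphic and by the cographic matroids. Their intersection $\R^{pl}$ is spanned by the matroids of planar graphs. By Whitney's theorem, every isomorphism between the matroids of two triconnected simple graphs comes from a graph isomorphism. Hence $\tau$ induces an isomorphism
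\begin{equation}\label{equ:whitney}
\G_0^{tri}\cong\R^{co}.
\end{equation}

\subsection{Matroids, connectivity, and decompositions}
Let $V=\F_2^g$. A \emph{configuration} is a spanning subset $M\subset V\setminus\{0\}$. Every simple regular matroid of rank $g$ is isomorphic to a configuration, and every matroid isomorphism between configurations extends uniquely to an element of $\GL(V)$. We write $X+x$ and $X-x$ for adding and removing an element of a set. For $X\subset M$ let $\spn X$ be the span and $r(X)$ its dimension. We say that $X$ \emph{covers} a subspace if $\spn X$ contains it. Put
\[
T(X)=\spn X\cap\spn{M\setminus X},\qquad
\lambda(X)=\dim T(X)=r(X)+r(M\setminus X)-g .
\]
The function $\lambda=\lambda_M$ is submodular, and is unchanged by complementation and by matroid duality. For a minor $N$ of $M$ one has $\lambda_N(X\cap N)\leq\lambda_M(X)$. For $x\in X$ the definition gives
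\begin{equation}\label{equ:one element}
\lambda(X-x)>\lambda(X)\iff x\in\spn{X-x}\text{ and }x\notin\spn{M\setminus X}.
\end{equation}

A configuration with at least four elements is triconnected if and only if
\[
\lambda(X)\geq\min(|X|,|M\setminus X|,2)\qquad\text{for all }X\subset M.
\]
Adding vectors to a configuration preserves connectedness and triconnectedness. A set $X$ is \emph{3-separating} if $\lambda(X)\leq2$. Sets with at most two elements are 3-separating. In a triconnected configuration, submodularity yields the \emph{uncrossing rule}: if $X$ and $Y$ are 3-separating and $|M\setminus(X\cup Y)|\geq2$, then $X\cap Y$ is 3-separating.

We need two decomposition theorems. The first is the matroid form of the SPQR tree, due to Cunningham and Edmonds \cite{CE}, see also \cite[\S8.3]{Oxley}. A connected matroid with at least three elements is, in a unique way, the 2-sum of a tree of matroids of the following kind.
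\begin{itemize}
\item Each node carries a \emph{skeleton} with at least three elements. It is a circuit (S node), a cocircuit (P node) or a triconnected matroid (R node).
\item No two S nodes and no two P nodes are adjacent.
\item Each tree edge pairs a \emph{virtual} element of one skeleton with one of the other. The remaining elements are called \emph{real}, and they are the elements of the matroid.
\end{itemize}
The matroid is regular, graphic or cographic if and only if all its R skeleta are. For a biconnected graph this tree is the SPQR tree.

The second theorem involves two special matroids. The matroid $R_{10}$ consists of the ten vectors of weight 3 in $\F_2^5$. Exchanging two coordinates permutes them by three transpositions, so $R_{10}=0$ in $\R$.

The matroid $R_{12}$ is neither graphic nor cographic. It is the 3-sum of $M(K_5\backslash e)$ and $M^*(K_{3,3})$, along the triangle of $K_5$ disjoint from $e$ and a vertex star of $K_{3,3}$. Let $N_1$ and $N_2$ be the sets of six elements coming from the first and the second summand. Both have rank 4, and $\lambda$ of a subset of either one can be computed in the corresponding summand. The set $N_1$ is the union of two 3-element vertex stars. For $Y\subset N_1$, the number $\lambda(Y)$ is $r(Y)$ minus the number of these stars contained in $Y$. We obtain:
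\begin{enumerate}
\item[(R1)] The only partition of $N_1$ into two nonempty 3-separating sets is the one into the two stars. In the restriction $R_{12}|N_1$ each star has $\lambda=3+3-4=2$.
\item[(R2)] For $z\in N_2$ we have $\lambda(N_2-z)=4+4-5=3$, as computed in the cycle matroid of $K_{3,3}$.
\end{enumerate}

\begin{thm}[{Seymour \cite{Seymour}; see also \cite[\S9.3, Chapter 13]{Oxley}, \cite[\S11.3]{Truemper}}]\label{thm:seymour}
Let $M$ be a triconnected regular configuration.
\begin{enumerate}
\item[(a)] $M$ is graphic, or cographic, or has a minor $R_{10}$ or $R_{12}$. If it has a minor $R_{10}$, then $M\cong R_{10}$.
\item[(b)] If $N=N_1\sqcup N_2$ is an $R_{12}$ minor of $M$, then $Y\cap N=N_1$ for some 3-separating set $Y\subset M$.
\item[(c)] Suppose that $\lambda(Y)=2$ and $|Y|,|M\setminus Y|\geq4$. Adjoin the three nonzero vectors of $T(Y)$, as new elements, to $Y$ and to $M\setminus Y$. The two resulting matroids are isomorphic to minors of $M$, and $M$ is their 3-sum.
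\end{enumerate}
Moreover, every 3-sum of regular matroids is regular.
\end{thm}

We call a triconnected regular configuration \emph{mixed} if it has a minor $R_{12}$. By (a), this means that it is not graphic, not cographic and not $R_{10}$.

\subsection{Filtrations by cubes}
A finite family $\mF$ of finite sets is \emph{convex} if every set lying between two members of $\mF$ is a member. Such a family spans a complex $\sC(\mF)$. The differential is the signed sum of all deletions of one element, with terms outside $\mF$ omitted. For example, $\R(g)=\sC(\mF)_{\GL(V)}$ for the family of connected regular configurations.

We use the cancellation of \cite{Wtri} in the following form. Here $M\triangle e$ denotes $M-e$ if $e\in M$, and $M+e$ otherwise.

\begin{lemma}\label{lem:cubes}
Let $\mF$ be convex. Suppose that to each $M\in\mF$ we assign a finite set $L(M)$ and an element $\Phi(M)$ of a totally ordered set, such that:
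\begin{enumerate}
\item[(i)] if $e\in L(M)$, then $M\triangle e$ lies in $\mF$ and has the same $L$ and $\Phi$ as $M$;
\item[(ii)] if $x\in M\setminus L(M)$ and $M-x\in\mF$, then $\Phi(M-x)<\Phi(M)$.
\end{enumerate}
Then $\Phi$ filters $\sC(\mF)$ by subcomplexes. The associated graded complex is the direct sum of the complexes $\sC(Q)$ of the \emph{cubes}
\[
Q=\{(M\setminus L(M))\cup S: S\subset L(M)\}.
\]
The summands with $L(M)\neq\emptyset$ are acyclic.
\end{lemma}
\begin{proof}
By (i) the cubes partition $\mF$. By (i) and (ii) the graded differential deletes exactly the elements of $L(M)$. Inserting a fixed element of $L(M)$ in the first position is a contracting homotopy of $\sC(Q)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We shall prove the following three statements.

\begin{prop}\label{prop:tri}
The projection $\R\to\R^{tri}$ is a quasi-isomorphism in every rank $g\geq2$. The same holds if one allows only graphic matroids, or only matroids of planar graphs, on both sides.
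\end{prop}

\begin{prop}\label{prop:mixed}
The complex $\R^{tri}/(\R^{gr}+\R^{co})$ is acyclic.
\end{prop}

\begin{prop}\label{prop:planar}
The inclusion $\R^{pl}\subset\R^{gr}$ is a quasi-isomorphism.
\end{prop}

They imply Theorem \ref{thm:main}. Indeed, $(\R^{gr}+\R^{co})/\R^{co}\cong\R^{gr}/\R^{pl}$, so the last two show that $\R^{co}\subset\R^{tri}$ is a quasi-isomorphism. By Theorem \ref{thm:W} and \eqref{equ:whitney}, so is the composite $\G_0\to\R\to\R^{tri}$. It remains to apply Proposition \ref{prop:tri} and to note that $\R(1)=\Q\,U_{1,1}$.

\subsection{Reduction to triconnected matroids}\label{sec:two}
This step is a direct adaptation of \cite{Wtri}. Let $M$ be a connected configuration of rank $\geq2$. An edge of its tree splits $M$ into two sets with $\lambda=1$. We call the nonzero vector in the intersection of their spans the \emph{point} of that edge. Each skeleton is represented by its real elements together with the points of the incident tree edges. Since $M$ is simple, a P node has at most one real element, so it is not a leaf.

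Let $L(M)$ be the set of points of those tree edges that are incident to an R node, or to a P node with at least three neighbors. Let $\rho(M)$ be the number of real elements in R nodes. Put
\[
\Phi(M)=(\rho(M),|M\setminus L(M)|),
\]
ordered lexicographically.

\begin{lemma}\label{lem:two}
These data satisfy the hypotheses of Lemma \ref{lem:cubes} on the family of connected configurations that are not triconnected. All members of a cube have the same R skeleta.
\end{lemma}
\begin{proof}
Let $e\in L(M)$. If $e$ occurs in two skeleta, then it is the point of every tree edge between them. Skeleta of S and R nodes have no parallel elements. Hence either $e$ is the point of a single tree edge, not incident to a P node, and $e\notin M$; or $e$ is the vector representing all elements of one P node. In the first case we subdivide the tree edge by an auxiliary P node with two elements.

Passing to $M\triangle e$ now adds or removes the real element of this P node. If two elements remain, the node is suppressed. One of its neighbors is then an R node, so no nodes merge. This proves (i) and the last assertion.

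For (ii), let $x\in M\setminus L(M)$.
\begin{itemize}
\item If $x$ lies in an S node, then $M-x$ is disconnected.
\item If $x$ lies in an R node with skeleton $N$, then $N\backslash x$ is connected. The tree of $M-x$ arises by substituting the tree of $N\backslash x$ for the node, and merging adjacent S nodes and adjacent P nodes. So $\rho$ decreases.
\item If $x$ lies in a P node, then this node has exactly two neighbors, both S nodes. In $M-x$ the P node disappears and the two S nodes merge. So $\rho$ and $L$ are unchanged, and $|M\setminus L|$ decreases.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tri}]
The kernel of the projection is $\sC(\mF)_{\GL(V)}$, where $\mF$ consists of the connected, non-triconnected configurations in the class considered. By Lemma \ref{lem:two} this family is a union of cubes, and the filtration is $\GL(V)$-invariant. The homology of the associated graded complex is thus spanned by the $M$ with $L(M)=\emptyset$. Such an $M$ has no R node. Its tree therefore has an S node that is a leaf or the only node. This gives two elements in series, so $M$ vanishes in the coinvariants.
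\end{proof}

\subsection{Mixed matroids}
Since $R_{10}=0$, the rank $g$ part of $\R^{tri}/(\R^{gr}+\R^{co})$ is $\sC(\mF)_{\GL(V)}$, where $\mF$ is the convex family of mixed configurations. We show that $\sC(\mF)$ itself is acyclic. This leaves us free to make choices that are not $\GL(V)$-invariant.

\subsubsection{Cores and cuts}
Let $M$ be a triconnected configuration. A nonempty 3-separating set $Z$ is \emph{tight} if $Z-z$ is not 3-separating for any $z\in Z$. Then $\lambda(Z)=2$ and $|Z|\geq4$. By \eqref{equ:one element}, each $z\in Z$ lies in $\spn{Z-z}$ and not in $\spn{M\setminus Z}$. Applying \eqref{equ:one element} again, we get
\begin{equation}\label{equ:stuck}
\lambda(Y-z)\geq3\qquad\text{if $z\in Z\subset Y$ and $|M\setminus Y|\geq2$.}
\end{equation}

Let $X$ be 3-separating with $|M\setminus X|\geq2$. We \emph{peel} $X$ by removing elements one at a time, keeping the set 3-separating, for as long as possible. The result is empty or tight, and by \eqref{equ:stuck} it contains every tight subset of $X$. It is thus independent of the choices. We call it the \emph{core} $Z(X)$. Its complement is the full closure of $M\setminus X$ in the sense of Oxley, Semple and Whittle \cite{OSW}.

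A set $X$ with $\lambda(X)=2$ is \emph{solid} if, in every partition of $X$ into two nonempty 3-separating sets, both parts cover $T(X)$. A single vector cannot cover $T(X)$, so solid sets are tight.

A \emph{cut} is a pair $(U,W)$ of subspaces of $V$ with
\[
U+W=V,\qquad \dim(U\cap W)=2,\qquad 4\leq\dim U\leq\dim W .
\]
It is a \emph{cut of $M$} if $M\subset U\cup W$. Its \emph{sides} are then $X=M\setminus W$ and $B=M\setminus U$. Each side has at least two elements, since $U$ and $W$ have codimension $\geq2$. Triconnectedness and the equality $\dim U+\dim W=g+2$ now give
\begin{equation}\label{equ:sides}
\spn X=U,\qquad \spn B=W,\qquad T(X)=T(B)=U\cap W .
\end{equation}
For $Y\subset X$ we have $T(Y)=\spn Y\cap(\spn{X\setminus Y}+W)$, and similarly for subsets of $B$. So the core and the solidity of a side depend only on that side and on the cut.

A cut of $M$ is \emph{good} if $Z(X)\neq\emptyset$ and at least one of $X$, $B$ is solid. Otherwise it is \emph{bad}.

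\begin{lemma}\label{lem:monotone}
Let $M$ and $M-x$ be triconnected. Every cut of $M$ is a cut of $M-x$. In passing to $M-x$, the core of a side can only shrink, and a side that is not solid cannot become solid. In particular bad cuts stay bad.
\end{lemma}
\begin{proof}
Only a side $Y$ containing $x$ can change. Deleting $x$ from a 3-separating set of $M$ gives a 3-separating set of $M-x$. So $Y-x$ can be peeled at least down to $Z(Y)\setminus\{x\}$. Likewise, a partition showing that $Y$ is not solid gives one for $Y-x$, unless one of its parts is $\{x\}$. In that case $Y-x$ is 3-separating in $M$. As $x\notin\spn{M\setminus Y}$, we get $x\notin\spn{Y-x}$ from \eqref{equ:one element}. This contradicts \eqref{equ:sides} for $M-x$.
\end{proof}

\begin{lemma}\label{lem:exists}
Every mixed configuration has a good cut.
\end{lemma}
\begin{proof}
Let $N=N_1\sqcup N_2$ be an $R_{12}$ minor of $M$. By Theorem \ref{thm:seymour}(b) there is an inclusion-minimal 3-separating set $Y$ with $Y\cap N=N_1$. We claim that $Y$ is solid.

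Let $Y=Y_1\sqcup Y_2$ with both parts nonempty and 3-separating. By minimality neither part contains $N_1$. So by (R1) the sets $Y_i\cap N$ are the two stars. Let $K$ be the set of elements outside $Y$ that are contracted in forming $N$. Then
\[
2=\lambda_N(N_1)\leq\lambda_{M/K}(Y)=\lambda_M(Y)-\dim(\spn K\cap\spn Y).
\]
Hence $\spn K\cap\spn Y=0$, and $N|N_1$ is a minor of $M|Y$. By (R1) it follows that
\[
\dim(\spn{Y_1}\cap\spn{Y_2})=\lambda_{M|Y}(Y_1)\geq2 .
\]
So $T(Y_1)$ and $T(Y_2)$ both equal this intersection. If $y_1+y_2\in\spn{M\setminus Y}$ with $y_i\in\spn{Y_i}$, then $y_i\in T(Y_i)$. Thus $T(Y)\subset T(Y_1)+T(Y_2)$, and both parts cover $T(Y)$. This proves the claim.

The sets $Y$ and $M\setminus Y$ have rank $\geq4$, because $N_1$ and $N_2$ do. Their spans, suitably ordered, therefore form a cut of $M$. Being tight, $Y$ is one side of this cut and is its own core. The other side $Y'$ arises from $M\setminus Y$ by removing the elements of $\spn Y$. By \eqref{equ:one element} these removals are peeling steps. By (R2), peeling $M\setminus Y$ never removes an element of $N_2$. So $Z(Y')\neq\emptyset$, and the cut is good whichever side has the smaller rank.
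\end{proof}

\subsubsection{Separations that split the core}
Fix a good cut $(U,W)$ of a triconnected configuration $M$, with sides $X$ and $B$ as above. Put $T=U\cap W$ and $Z=Z(X)$. We call a subset of $M$ \emph{low} if its rank is less than $\dim U$ and it contains at most one element of $B$.

\begin{lemma}\label{lem:split}
Let $M=C\sqcup D$ be a partition into 3-separating sets that both meet $Z$. Then $C$ and $D$ both cover $T(Z)$, or one of them is low.
\end{lemma}
\begin{proof}
Assume that neither set is low.

\emph{Case 1: $X$ is solid.} Then $Z=X$ and $T(Z)=T$. If $C\setminus X$ and $D\setminus X$ both have at least two elements, then $X\cap C$ and $X\cap D$ are 3-separating by uncrossing. So both cover $T$.

Otherwise we may assume $|C\setminus X|\leq1$. As $|B|\geq4$, uncrossing still shows that $X_1=X\cap C$ is 3-separating. Since $C$ is not low, $r(X_1)\geq\dim U-1$. The space $W_1=\spn{M\setminus X_1}$ strictly contains $W$, and $r(X_1)+\dim W_1\leq g+2$. Therefore
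\[
r(X_1)=\dim U-1,\qquad \dim W_1=\dim W+1 .
\]
So $E=U\cap W_1$ has dimension 3, and it contains the planes $T$ and $T(X_1)$. The set $X_2=X\setminus\spn{X_1}$ is nonempty, lies in $D\cap E$, and is disjoint from both planes. The set $X\setminus X_2$ is 3-separating, because it contains $X_1$ and has the same span.

If the two planes were different, only two nonzero vectors of $E$ would lie outside them. Then $X_2$ would be 3-separating without covering $T$, contrary to solidity. So $T=T(X_1)\subset\spn C$. Now $M\setminus X_2$ lies in $\spn{X_1}+W$, which has dimension $g-1$. Since $r(X_2)\leq3$, the set $X_2$ is 3-separating. By solidity it covers $T$, and hence so does $D$.

\emph{Case 2: $B$ is solid.} Put $A=M\setminus B$. If $C\subset A$, then $\spn D$ strictly contains $W$, so $r(C)<\dim U$ and $C$ is low. Thus $C$ meets $B$. If $C\cap A=\{z\}$, then $z\in Z$, and $A\cap D=A-z$ is not 3-separating by \eqref{equ:stuck}. Uncrossing then forces $|C\cap B|\leq1$, so $|C|\leq 2$ and $C$ is again low. Thus $|C\cap A|\geq2$. The same statements hold for $D$.

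By uncrossing, $B\cap C$ and $B\cap D$ are 3-separating. They are nonempty, so both cover $T$, and hence $\spn C\cap\spn D=T$. It remains to show that $X$ is tight, for then $T(Z)=T$.

Let $v\in T(X\cap C)$, and write $v=y+w$ with $y\in\spn{X\cap D}$ and $w\in W$. Then $w\in U\cap W\subset\spn D$, so $v\in\spn C\cap\spn D=T$. Hence $T(X\cap C)\subset T$. As $X$ is disjoint from $T$, the nonempty set $X\cap C$ cannot be a singleton. So $T(X\cap C)=T$, and likewise $T(X\cap D)=T$. Consequently $X-x$ covers $T$ for every $x\in X$, and
\[
x\in U\cap\spn{M-x}=U\cap(\spn{X-x}+W)=\spn{X-x}+T=\spn{X-x}.
\]
By \eqref{equ:one element}, $X$ is tight.
\end{proof}

\subsubsection{Inserting and removing an element}
We keep this notation and assume that $M$ is mixed. Let $e$ be a nonzero vector of $T(Z)$, and put
\[
M^-=M\setminus\{e\},\qquad M^+=M\cup\{e\}.
\]
One of these is $M$. The set $Z'=M\setminus\spn Z$ contains $B$ and satisfies $T(Z')\subset T(Z)$. Equality holds because $M$ is triconnected. So $e$ lies in $\spn Z$ and in $\spn{Z'}$, but in neither $Z$ nor $Z'$. It follows that
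\begin{equation}\label{equ:same}
\lambda_{M^-}(Y)=\lambda_{M^+}(Y+e)\qquad\text{if $Y\subset M^-$ contains $Z$ or $Z'$.}
\end{equation}
Taking complements, we see that subsets of $Z$ have the same $\lambda$ in $M^-$ and $M^+$.

\begin{lemma}\label{lem:stays mixed}
Both $M^-$ and $M^+$ are mixed.
\end{lemma}
\begin{proof}
Let first $M=M^-$. We only need to see that $M^+$ is regular. By Theorem \ref{thm:seymour}(c), $M$ is a 3-sum of two regular matroids along $T(Z)$. Adding a parallel copy of $e$ to one summand keeps it regular, and turns the 3-sum into $M^+$.

Now let $M=M^+$. Suppose that $M^-=C\sqcup D$ with $\lambda(C)<\min(|C|,|D|,2)$, where $\lambda=\lambda_{M^-}$. By \eqref{equ:same}, each of $C$ and $D$ meets both $Z$ and $Z'$. Submodularity and \eqref{equ:same} give
\[
\lambda(Z\cap C)+\lambda(Z\cup C)\leq3,\qquad
\lambda(Z\cup C)\geq\min(|D\setminus Z|,2)\geq1,
\]
and the same with $C$ and $D$ exchanged. So $Z\cap C$ and $Z\cap D$ are 3-separating. Since $Z$ is tight, each has at least two elements, and hence has $\lambda=2$. But then $|C\setminus Z|,|D\setminus Z|\leq1$, contradicting $|B|\geq4$. Thus $M^-$ is triconnected. By Theorem \ref{thm:seymour}(a) it is not $R_{10}$.

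It remains to exclude that $M^-$ is $M(\gamma)$ or $M^*(\gamma)$ for a triconnected simple graph $\gamma$. In that case $Z$ and $M^-\setminus Z$ are the edge sets of two subgraphs $\gamma_1,\gamma_2$, each with at least four edges. Form a bipartite graph $H$ whose nodes are the components of $\gamma_1$ and of $\gamma_2$, with one edge for every common vertex. Counting ranks shows that $H$ has first Betti number $\lambda(Z)=2$. Since $\gamma$ is triconnected, $H$ has no bridge, its bivalent nodes are single edges of $\gamma$, and no two bivalent nodes are adjacent. So $H$ is a subdivided figure eight or theta graph, with at most one bivalent node on each arc. If all nodes of valence $\geq3$ belonged to the same $\gamma_i$, the other subgraph would have at most three edges. Hence $H$ is an unsubdivided theta graph. That is, $\gamma_1$ and $\gamma_2$ are connected and share exactly three vertices $a,b,c$.

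In the graphic case the nonzero vectors of $T(Z)$ correspond to new edges $ab$, $bc$, $ca$. So $M^+$ would be graphic.

In the cographic case, a set of edges sums to zero in $V$ if and only if it is an edge cut. Let $e_a$ be the sum of the edges of $\gamma_1$ at $a$. It equals the sum of the edges of $\gamma_2$ at $a$, so it lies in $T(Z)$. It is nonzero, because a path from $a$ to $b$ in $\gamma_1$ and one in $\gamma_2$ form a closed walk using exactly one edge of $\gamma_1$ at $a$. Define $e_b,e_c$ in the same way. Summing over all vertices of $\gamma_1$ gives $e_a+e_b+e_c=0$. So $e$ is one of these vectors, say $e_a$. Then $M^+$ is the cographic matroid of the graph obtained by splitting $a$ into an edge, with $\gamma_1$ attached at one end and $\gamma_2$ at the other.

In both cases $M^+$ would not be mixed.
\end{proof}

The \emph{status} of an arbitrary cut in a triconnected configuration is $2$ if it is not a cut of that configuration, $1$ if it is good, and $0$ if it is bad. By Lemma \ref{lem:monotone}, deleting an element never increases a status.

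\begin{lemma}\label{lem:status}
The cut $(U,W)$ is good in both $M^-$ and $M^+$, and its sides $X^\pm=M^\pm\setminus W$ both have core $Z$. Every cut $(U',W')$ with $\dim U'\geq\dim U$ has the same status in $M^-$ and in $M^+$.
\end{lemma}
\begin{proof}
Since $e\in U$, the pair $(U,W)$ is a cut of both configurations, with the same side $B$. If $e\in T$, the other side is also unchanged. If $e\notin T$, then $Z\neq X$, so $B$ is solid, and $X^+=X^-+e$. The set $Z$ is tight in both configurations. If $M=M^+$, then $Z(X^-)=Z$ by Lemma \ref{lem:monotone}. If $M=M^-$, then by \eqref{equ:same} we can peel $X^+$ down to $Z+e$ and then to $Z$. This proves the first assertion. In particular, Lemma \ref{lem:split} applies in $M^-$.

For the second assertion, let $(U',W')$ be a cut of $M^-$. By Lemma \ref{lem:monotone} it suffices to show that it is a cut of $M^+$, and that it is bad in $M^+$ if it is bad in $M^-$.

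A side of $(U',W')$ and its complement in $M^-$ span the two spaces $U'$ and $W'$, so neither is low. By Lemma \ref{lem:split}, one of them contains $Z$ or both cover $T(Z)$. Hence $e\in U'\cup W'$, and we have a cut of $M^+$.

If $e\in U'\cap W'$, its sides do not change. Otherwise one side $Y$ becomes $Y+e$, and the other is unchanged. Here $e\notin\spn{M^-\setminus Y}$, so the alternative just stated gives $Z\subset Y$. Thus $Y$ and $Y+e$ both have nonempty core. We are left to show that if $Y$ is not solid, then neither is $Y+e$.

Let $Y=Y_1\sqcup Y_2$ be a partition showing that $Y$ is not solid. If $e\in\spn{Y_i}$ for some $i$, we add $e$ to that part. No span changes, and we are done. Otherwise neither part contains $Z$ or covers $T(Z)$, and both parts meet $Z$. The complement of $Y_i$ in $M^-$ has rank $\geq\dim U$. So Lemma \ref{lem:split} shows that $Y_1$ and $Y_2$ are low. In particular $|Y\cap B|\leq2$.
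\begin{itemize}
\item Suppose that $Y\cap B\neq\emptyset$. Since $|B\setminus Y|\geq2$, the set $Y\setminus B$ is 3-separating by uncrossing, and it contains $Z$. By \eqref{equ:same}, the sets $(Y\setminus B)+e$ and $Y\cap B$ partition $Y+e$ into 3-separating sets. The second consists of one or two vectors outside the plane $U'\cap W'$, so it does not cover that plane.
\item Suppose that $Y\cap B=\emptyset$. Then $\spn Y\subset U$ and $\spn{M^-\setminus Y}\supset W$. Both inclusions are equalities, because $r(Y)\geq\dim U$. So $Y+e=X^+$. Its core $Z$ does not contain $e$, so it is not tight.
\end{itemize}
In either case $Y+e$ is not solid.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mixed}]
List all cuts in some order in which $\dim U$ does not increase. For a mixed configuration $M$, let $w(M)$ be the sequence of statuses up to and including the first good cut. This cut exists by Lemma \ref{lem:exists}. Let $Z$ be the core of its side $X$. Put
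\[
L(M)=T(Z)\setminus\{0\},\qquad
\Phi(M)=\big(w(M),\,|Z|,\,|M\setminus L(M)|\big).
\]
We order the sequences and the triples lexicographically.

Condition (i) of Lemma \ref{lem:cubes} follows from Lemmas \ref{lem:stays mixed} and \ref{lem:status}. For (ii), let $x\notin L(M)$ and let $M-x$ be mixed. No status increases, so $w(M-x)\leq w(M)$. In case of equality the first good cut is the same, and by Lemma \ref{lem:monotone} the new core is contained in $Z$. If it equals $Z$, then the plane $T(Z)$ is unchanged too, and the third entry of $\Phi$ decreases.

Every $L(M)$ has three elements. So all cubes are acyclic, and hence so is $\sC(\mF)$.
\end{proof}

\subsection{Graphic and planar matroids}\label{sec:planar}
Fix $n=g+1\geq4$. Let $\sB_n$ be the complex $\sC(\mF)$ of the family of biconnected simple graphs on the vertex set $\{1,\dots,n\}$. Its differential deletes edges. Babson, Bj\"orner, Linusson, Shareshian and Welker \cite[\S\S3--4]{BBLSW} show that $H(\sB_n)$ is concentrated in degree $2n-3$, a fact also found by Turchin. They further show that its restriction to $S_{n-1}$ is the multilinear part $\mathrm{Lie}_{n-1}$ of the free Lie algebra. This representation has no invariants, so
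\begin{equation}\label{equ:B acyclic}
H(\sB_n)_{S_n}=0 .
\end{equation}

We need a planar analogue. A \emph{map} is a connected graph on $\{1,\dots,n\}$ embedded in the sphere, with all faces of length $\geq3$, up to orientation preserving homeomorphism. Loops and multiple edges are allowed. Maps have no nontrivial automorphisms, since these fix at least three points. Let $\sP_n$ be the complex spanned by maps with ordered edges, modulo reordering with sign. Its differential deletes edges that are not bridges.

Each map $\mu$ has an underlying simple graph $\bar\mu$. By the condition on the faces, a loop or a pair of parallel edges has further vertices on both of its sides. So $\mu$ has no loops if $\bar\mu$ is biconnected, and the ends of parallel edges form a separation pair. Let $\sP_n^{bi}$ be the quotient of $\sP_n$ by the maps for which $\bar\mu$ is not biconnected.

\begin{lemma}\label{lem:P acyclic}
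We have $H(\sP_n^{bi})_{S_n}=0$.
\end{lemma}
\begin{proof}
Planar duality identifies $\sP_n$ with the complex of genus zero ribbon graphs with $n$ labeled boundary components and valences $\geq3$. These graphs index the Strebel cell decomposition of $\mathcal M_{0,n}\times\mathbb R_{>0}^n$, see \cite[\S2]{K}. So $\sP_n$ computes the Borel--Moore homology of this manifold, and
\[
H_k(\sP_n)\cong H^{3n-6-k}(\mathcal M_{0,n})\otimes\mathrm{sgn}.
\]
The $S_{n-1}$-equivariant projection $\mathrm{Conf}_{n-1}(\mathbb C)\to\mathcal M_{0,n}$ has a continuous section, so it is injective on cohomology. The homology groups of the spaces $\mathrm{Conf}_m(\mathbb C)$ form the Gerstenhaber operad \cite{Cohen}. They do not contain the sign representation for $m\geq2$, because an odd element $x$ of a Gerstenhaber algebra satisfies $x^2=[x,x]=0$. Hence $H(\sP_n)_{S_n}=0$.

It remains to see that the kernel of $\sP_n\to\sP_n^{bi}$ is acyclic. Filter it by the number of edges that are not loops. The associated graded complex has one summand for each loopless map $\mu$ with a cut vertex. View the faces of $\mu$ as polygons, and consider the diagonals that join two corners at the same vertex. The summand is $\sC(\mF)$, up to a shift, for the family $\mF$ of noncrossing sets of such diagonals.

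A cut vertex $v$ occurs at least twice on some face. Let $\ell$ be a diagonal joining two consecutive occurrences. No diagonal at $v$ crosses $\ell$. Neither does a diagonal at another vertex, since two closed curves on the sphere cannot meet transversally in exactly one point. So inserting $\ell$ is a contracting homotopy.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:planar}]
Define $f\colon\sP_n^{bi}\to\sB_n$ by forgetting the embedding, and by sending maps with parallel edges to zero. This is a chain map, since the deletions of two parallel edges cancel in $\sB_n$. It is equivariant for $\Gamma=S_n\times\mathbb Z/2$, where the second factor reflects the sphere and acts trivially on $\sB_n$.

Let $\sP_n'\subset\sP_n^{bi}$ and $\sB_n'\subset\sB_n$ be the subcomplexes on which the simple graph is not triconnected. A triconnected planar graph has exactly two embeddings, which are mirror images. Therefore the map
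\[
(\sP_n^{bi}/\sP_n')_\Gamma\to(\sB_n/\sB_n')_\Gamma
\]
is the inclusion $\R^{pl}\subset\R^{gr}$ in rank $g$. By \eqref{equ:B acyclic} and Lemma \ref{lem:P acyclic}, it suffices to show that $f\colon\sP_n'\to\sB_n'$ is a quasi-isomorphism.

Regard a graph as a configuration in the even weight subspace of $\F_2^n$, an edge being the sum of its ends. The points of the tree edges are then separation pairs $ab$. So Lemma \ref{lem:two} decomposes the graphs spanning $\sB_n'$ into cubes $Q$. Filter $\sB_n'$ by the function $\Phi$ of section \ref{sec:two}, and $\sP_n'$ by $\Phi(\bar\mu)$. The associated graded of $f$ is a direct sum of morphisms $\sP_Q\to\sC(Q)$, where $\sP_Q$ is spanned by the maps with $\bar\mu\in Q$. We check that each is a quasi-isomorphism.

Suppose that $L\neq\emptyset$ on $Q$, and fix $ab\in L$. Filter $\sP_Q$ by the number of edges not joining $a$ and $b$. The graded summands are indexed by the maps $\mu$ in $\sP_Q$ with no edge $ab$. The faces of $\mu$ are bounded by cycles, and one may insert at most one edge $ab$ into each face containing both $a$ and $b$. Such a face exists: two consecutive edges at $a$ lead to different components of $\bar\mu\setminus\{a,b\}$, and the face between them must pass through $b$. So each summand is a cube of positive dimension. Thus $\sP_Q$ is acyclic, as is $\sC(Q)$.

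Suppose that $L=\emptyset$. Then $Q$ consists of one graph $\gamma$, whose tree has no R node and whose P nodes have two neighbors each. This means that $\gamma$ is a \emph{dissection}, that is, an $n$-cycle with a set of noncrossing chords. In a map with $\bar\mu=\gamma$ the edges of the cycle are not doubled, because their ends do not separate $\gamma$. The cycle divides the sphere into two discs. Each chord is drawn in the first disc, in the second, or in both. Up to a shift, $\sP_Q$ is therefore a tensor product with one factor $\Q\to\Q^2$ for each chord. Each factor has one-dimensional homology, represented by either single drawing. So $H(\sP_Q)$ is one-dimensional, and $f$ maps it onto $\sC(Q)=\Q\gamma$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Applications}\label{sec:applications}

\subsection{Degree bounds and new classes}
Theorem \ref{thm:main} carries the known results on $H(\G_0)$ over to matroids. From \cite[Theorem 1.1]{grt} and \cite{CGP}, together with the bound $3g-3$ on the number of edges, we obtain the following.

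\begin{cor}
Let $g\geq2$. Then $H_k(\R(g))$ is dual to $W_0H^k_c(\mathcal M_g;\Q)$, and it vanishes unless $2g\leq k\leq3g-3$. The group $H_{2g}(\R(g))$ is dual to the weight $g$ part of the Grothendieck--Teichm\"uller Lie algebra $\mathfrak{grt}_1$.
\end{cor}

By Brown's theorem \cite{Brown}, $\mathfrak{grt}_1$ contains a free Lie algebra with generators in weights $3,5,7,\dots$. So $\dim H(\R(g))$ grows at least exponentially, whereas the conjecture of \cite{BBZ} allows at most one dimension in each rank. The computations of \cite{BW} give all of $H(\R(g))$ for $g\leq10$, see Table \ref{table}. The first class that is not a wheel or $U_{1,1}$ lies in $H_{15}(\R(6))$. A direct computation of this group involves matroids with 16 elements, one more than in \cite{BBZ}.

\begin{table}[ht]
\begin{tabular}{c|cccccccc}
$g$ & 3&4&5&6&7&8&9&10\\ \hline
$k=2g$ & 1&0&1&0&1&1&1&1\\
$k=2g+3$ & 0&0&0&1&0&1&1&2\\
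$k=2g+7$ & 0&0&0&0&0&0&0&1
\end{tabular}
\medskip
\caption{\label{table}The dimensions of $H_k(\R(g))$. All other groups with $2\leq g\leq10$ vanish.}
\end{table}

\subsection{Wheels, planar graphs and triconnected graphs}
Let $\Dih_n\subset S_n$ be the symmetry group of a regular $n$-gon. Let $\delta$ be its character that is $1$ on rotations and $-1$ on reflections.

\begin{lemma}\label{lem:dissections}
For $n\geq4$ the homology of $\sB_n'$ is concentrated in degree $2n-3$, where it is $\Ind_{\Dih_n}^{S_n}\delta^n$.
\end{lemma}
\begin{proof}
The dissections span a subcomplex of $\sB_n'$. Its inclusion is a quasi-isomorphism, because all other cubes are acyclic. It is a direct sum over the $n$-cycles on $\{1,\dots,n\}$.

Realize one cycle as a regular polygon. Its dissections with $j$ chords index the $j$-dimensional cones of the secondary fan \cite[Chapter 7]{GKZ}. This is a complete simplicial fan in the $(n-3)$-dimensional space of functions on the vertices modulo affine functions. So the summand has one-dimensional homology, in degree $n+(n-3)$.

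The group $\Dih_n$ acts on it by the product of three characters: the sign on the edges of the cycle, the sign on its vertices, and the determinant $\delta$ on affine functions. The first two agree for odd $n$ and differ by $\delta$ for even $n$.
\end{proof}

\begin{cor}\label{cor:wheels}
The subcomplex of $\R$ spanned by the graphic matroids has homology with basis $U_{1,1},M(\mW_3),M(\mW_5),\dots$. The same holds for the matroids of planar graphs. Moreover, every cycle in $\G_0$ consisting of planar graphs is homologous to a linear combination of odd wheels.
\end{cor}
\begin{proof}
By Propositions \ref{prop:tri} and \ref{prop:planar}, in rank $g\geq2$ both subcomplexes have the homology of $\R^{gr}$. This is zero for $g=2$. For $n=g+1\geq4$, equation \eqref{equ:B acyclic} identifies its degree $k$ part with $H_{k-1}(\sB_n')_{S_n}$. By Lemma \ref{lem:dissections} this is one-dimensional if $g$ is odd and $k=2g$, and zero otherwise.

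For odd $g$ the wheel $\mW_g$ is a nonzero class in $H(\G_0)$, see \cite{grt,CGP}. Wheels are self-dual, so $M(\mW_g)=\pm\tau(\mW_g)$ is nonzero in $H(\R)$ by Theorem \ref{thm:main}. It therefore generates. The last assertion follows because $\tau$ preserves planarity and is injective on homology.
\end{proof}

Let $\Delta_n^i$ be the simplicial complex of graphs on $n$ labeled vertices that are not $i$-connected. Question 9.8 of \cite{BBLSW} asks for the character of $S_n$ on its homology. For $i=2$ that paper gives the answer $\Ind_{S_{n-1}}^{S_n}\mathrm{Lie}_{n-1}-\mathrm{Lie}_n$. For $i=3$, Jonsson \cite{Jonsson} showed that the reduced homology is concentrated in degree $2n-4$ and has dimension $(n-3)(n-2)!/2$. Polygon dissections appear in his work as well.

\begin{cor}
For $n\geq4$ the character of $S_n$ on $\tilde H_{2n-4}(\Delta_n^3;\Q)$ is
\[
\Ind_{\Dih_n}^{S_n}\delta^n-\Ind_{S_{n-1}}^{S_n}\mathrm{Lie}_{n-1}+\mathrm{Lie}_n .
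\]
\end{cor}
\begin{proof}
We have $H_k(\sB_n)=\tilde H_{k-2}(\Delta_n^2)$ and $H_k(\sB_n/\sB_n')=\tilde H_{k-2}(\Delta_n^3)$. By Lemma \ref{lem:dissections} and Jonsson's theorem, the long exact sequence reduces to
\[
0\to\tilde H_{2n-4}(\Delta_n^3)\to\Ind_{\Dih_n}^{S_n}\delta^n\to\tilde H_{2n-5}(\Delta_n^2)\to0 .\qedhere
\]
\end{proof}

\subsection{Disconnected matroids}
Let $\sA$ be the complex of all loopless regular matroids, including the empty one, with the differential that deletes non-coloops. Only simple matroids are nonzero in it, so it is the simple regular deletion complex of \cite{BBZ}. Let $\sA^{\leq g}$ be the span of the matroids of rank $\leq g$, with the differential that deletes coloops as well. Up to a shift of degree, this is the regular matroid complex of \cite{BBCMMW}. It is formed by the matroidal cells of the moduli space of tropical abelian varieties.

\begin{cor}
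There is an isomorphism of algebras, graded by rank and degree,
\[
H(\sA)\cong\Sym\big(\Q\,U_{1,1}\oplus H(\G_0)\big).
\]
The homology of $\sA^{\leq g}$ is the part of $\Sym(H(\G_0))$ of total loop order $g$.
\end{cor}
\begin{proof}
Under direct sum, $\sA$ is a dg algebra that is free as a graded commutative algebra, with indecomposables $\R$. Following \cite{AMP} (see also \cite{BBZ}), we give it the coproduct
\[
M\mapsto\sum_F\pm\,M|F\otimes M/F ,
\]
where $F$ runs over the flats and the sign is that of the unshuffle. This is a chain map. Indeed, if $x$ is not a coloop of $M$, then $F\mapsto F\setminus\{x\}$ is a bijection from the flats of $M$ not having $x$ as a coloop to the flats of $M\backslash x$. Those containing $x$ give the differential of the left factor, and the others give that of the right factor.

So $\sA$ is a connected commutative dg Hopf algebra. The convolution logarithm of its identity is a chain map. It vanishes on decomposables and induces the identity on indecomposables, so it gives a section $\R\to\sA$. Hence $\sA\cong\Sym(\R)$ as dg algebras, and Theorem \ref{thm:main} gives the first claim.

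The matroids that have a coloop or have rank $<g$ span a subcomplex of $\sA^{\leq g}$. It is acyclic, as shown in \cite{BBCMMW}: after filtering by the number of non-coloops it splits into the complexes $M\oplus U_{1,1}\mapsto M$. The quotient is the rank $g$ part of $\sA/(U_{1,1})\cong\Sym\big(\bigoplus_{h\geq2}\R(h)\big)$. This gives the second claim.
\end{proof}

\end{document}
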